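\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\s}{\mathbb S}
\newcommand{\Iq}{\mathcal A_Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\D}{\textup{Dir}}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\dd}[1]{\llbracket #1\rrbracket}

\begin{document}

\title{A short proof of the regularity of $Q$-valued minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of De Lellis and Spadaro
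that a $\D$-minimizing $Q$-valued function of two variables has isolated
singularities. We also prove Almgren's theorems on existence, H\"older
continuity and the dimension of the singular set. There are three
simplifications:
\begin{itemize}
\item the planar theorem follows from Green's identity, without a decay rate
for the frequency or a classification of tangent functions;
\item H\"older continuity is obtained without induction on $Q$;
\item one explicit formula replaces the biLipschitz embedding, the retraction
and the Lipschitz extension theorem.
\end{itemize}
\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this note is to shorten the regularity theory of $\D$-minimizing
$Q$-valued functions, founded by Almgren \cite{Alm} and reworked and sharpened
by De Lellis and Spadaro \cite{DS}. Our main concern is the principal new result
of \cite{DS}: in two dimensions the singular points are isolated. We prove the
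other three main theorems of that memoir as well, and assume no result on
$Q$-valued functions.

In \cite{DS} the planar theorem is prepared in four stages. The points of
multiplicity $Q$ are shown to be isolated. The homogeneous minimizers are
classified. A comparison of Fourier series, after White \cite{Wh} and Chang
\cite{Ch}, gives a power rate of convergence for the frequency. Finally the rate
is integrated to show that the tangent function is unique. Later adaptations,
such as \cite{Stu}, also go through such a rate.

Here these stages are replaced by the following observation, which is our main
contribution. As long as a minimizer $f$ stays close to one of its tangent
functions $g$, its values gather in clusters, one around each sheet of $g$, and
the sum of each cluster is harmonic. By Green's identity, the rescaled scalar
product of $f$ and $g$ then hardly changes from one scale to another. On the
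other hand the rescaled norm of $f$ cannot grow as the scale shrinks. So $f$
never moves away from $g$. The argument gives no rate of convergence, and none
is needed. It is in the spirit of Monneau's comparison with a homogeneous
solution of the obstacle problem \cite{Mon,GP}.

Several other ingredients are borrowed. The first variations, the frequency and
the blow-up are Almgren's, and the dimension reduction is Federer's \cite{Fed2}.
We follow \cite{DS} for the metric definition of the energy, the selection along
curves, the unrolling of sheets and the inductions on $Q$ for the singular set.
Gluing across a well-chosen annulus is standard for harmonic maps \cite{SU,Lu}.
Our interpolation formula rests on single-linkage clustering \cite{CM}, which
Kovalev \cite{Kov1} has used to build Lipschitz retractions of finite subset
spaces; see \cite{Kov2} for dimension-free results on symmetric products.

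Among related works, \cite{BDW} obtains a H\"older exponent independent of the
target by an induction on $Q$ modelled on \cite{DS}. Halavati and Spolaor
\cite{HaS} derive the dimension estimate from a Carleman inequality and also
discuss the planar case. For maps that are only stationary, H\"older continuity
is proved in \cite{HiS} and \cite{Lee} by longer arguments, in which outer
variations are likewise used to control the gaps between sheets.

\subsection*{The space $\Iq$ and the Dirichlet energy}
Let $\dd P$ be the Dirac mass at $P\in\R^n$. The space $\Iq=\Iq(\R^n)$ consists
of the measures $T=\sum_{i=1}^Q\dd{T_i}$, with the distance
\[
\cG(S,T)^2=\min_\sigma\sum_i|S_i-T_{\sigma(i)}|^2,
\]
where $\sigma$ runs over all permutations. Closed bounded subsets of $\Iq$ are
compact. We write $|T|=\cG(T,Q\dd0)$ and $\lambda T=\sum_i\dd{\lambda T_i}$. Sums
of multivalued functions are sums of measures. Unless stated otherwise,
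$\Om\subset\R^m$ is a bounded Lipschitz open set.

\begin{definition}[see \cite{Amb,Res,DS}]
A measurable $f:\Om\to\Iq$ is in $W^{1,2}(\Om,\Iq)$ if all the functions
$\cG(f,T)$, $T\in\Iq$, are in $W^{1,2}(\Om)$ and, for each $j$, the derivatives
$|\de_j\cG(f,T)|$ have a common majorant in $L^2$. The least majorant is denoted
by $|\de_jf|$, and
\[
|Df|^2=\sum_j|\de_jf|^2,\qquad \D(f,U)=\int_U|Df|^2 .
\]
Two such functions $f,g$ have the \emph{same trace} if
$\cG(f,T)-\cG(g,T)\in W^{1,2}_0(\Om)$ for all $T$. We call $f$
\emph{$\D$-minimizing} if it has least energy among the functions with its trace.
\end{definition}

For interior regularity a weaker property suffices. By a \emph{minimizer} on an
open set we mean a function in $W^{1,2}_{\rm loc}$ whose energy cannot be lowered
by changing it on a compact subset.

\begin{definition}
A point is \emph{regular} for $f$ if, in a neighborhood of it,
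$f=\sum_i\dd{f_i}$ with analytic $f_i$, any two of which are either identical or
nowhere equal. The remaining points form the \emph{singular set} $\Sigma_f$.
\end{definition}

\subsection*{The main results}
The following are Theorems 0.8, 0.9, 0.11 and 0.12 of \cite{DS}.

\begin{theorem}[Existence]\label{t:ex}
For each $g\in W^{1,2}(\Om,\Iq)$ there is a $\D$-minimizing function with the
same trace as $g$.
\end{theorem}

\begin{theorem}[H\"older continuity]\label{t:hol}
Every $\D$-minimizing function is locally H\"older continuous in $\Om$, with an
exponent $\alpha(m,Q)>0$. One can take $\alpha(2,Q)=1/Q$.
\end{theorem}

\begin{theorem}[Dimension of the singular set]\label{t:dim}
If $f$ is $\D$-minimizing, then $\Sigma_f$ is relatively closed. Its Hausdorff
dimension is at most $m-2$ for $m\ge3$, and it is at most countable for $m=2$.
\end{theorem}

\begin{theorem}[Isolated singularities]\label{t:iso}
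If $f$ is $\D$-minimizing and $m=2$, then every point of $\Sigma_f$ is isolated.
\end{theorem}

Section \ref{s:el} contains the elementary tools and Theorem \ref{t:ex}. Section
\ref{s:reg} proves Theorems \ref{t:hol} and \ref{t:dim}, and Section \ref{s:iso}
proves Theorem \ref{t:iso}. A reader who knows Almgren's blow-up theory needs
only Lemma \ref{l:cone} and Section \ref{s:iso} for the last theorem. Constants
$C$ depend only on $m$ and $Q$.

\section{Elementary tools}\label{s:el}

We first reduce the calculus of $Q$-valued functions to that of curves. We then
construct the interpolation used to glue competitors, and prove existence. Fix a
countable dense set $\{T^l\}\subset\Iq$ and note that
\begin{equation}\label{e:sup}
\cG(S,T)=\sup_l|\cG(S,T^l)-\cG(T,T^l)| .
\end{equation}

\subsection{Calculus along curves}
A \emph{selection} of $f$ along a curve $x(t)$ is a locally absolutely continuous
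map $\gamma=(\gamma_1,\dots,\gamma_Q)$ such that
$f(x(t))=\sum_i\dd{\gamma_i(t)}$ for a.e.\ $t$.

\begin{lemma}\label{l:calc}
Let $f\in W^{1,2}(\Om,\Iq)$, and let $f_1,\dots,f_Q$ be its values in
lexicographic order. There are measurable matrix fields $Df_i$ such that:
\begin{itemize}
\item[(i)] in any smooth local coordinates, $f$ has a selection along a.e.\
coordinate curve, and every such selection satisfies $\gamma_k'=Df_i\,x'$ a.e.\
on $\{\gamma_k=f_i\circ x\}$;
\item[(ii)] $|Df|^2=\sum_i|Df_i|^2$ a.e.
\end{itemize}
Conversely, let $f$ be measurable, with $|f|\in L^2(\Om)$, and let
$\varphi\in L^2(\Om)$. If $f$ has a selection with $|\gamma'|\le\varphi$ along
a.e.\ line parallel to a coordinate axis, then $f\in W^{1,2}(\Om,\Iq)$.
\end{lemma}

\begin{proof}
Along a.e.\ coordinate curve, all the functions $\cG(f,T^l)$ are absolutely
continuous up to a null set, with derivatives bounded by $\varphi=|Df||x'|$. On
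lines parallel to $e_j$ we may take $\varphi=|\de_jf|$. By \eqref{e:sup}, $f$
agrees a.e.\ with a curve satisfying $\cG(f(s),f(t))\le\int_s^t\varphi$. Given a
partition of the parameter interval, match the values at consecutive nodes
optimally and interpolate affinely. As the mesh tends to zero, a subsequence of
these maps into $(\R^n)^Q$ converges uniformly to a selection with
$|\gamma'|\le\varphi$.

Next, fix a sequence of maps $\psi\in C_c^\infty(\R^n,\R^n)$ with this property:
for each finite set and each point $P$ in it, some $\psi$ is the identity near
$P$ and vanishes near the other points. By the previous paragraph, each
$\sum_k\psi(f_k)$ is a Sobolev function. If $P=f_i(x)$ has multiplicity $\kappa$
in $f(x)$, take the first $\psi$ adapted in this way to $P$ and the support of
$f(x)$, and set
\[
Df_i(x)=\kappa^{-1}D\Big(\sum_k\psi(f_k)\Big)(x).
\]
Two absolutely continuous functions have the same derivative a.e.\ on the set
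where they agree. So differentiating $\sum_k\psi(\gamma_k)$ gives (i).

On lines parallel to $e_j$ we obtain
$\sum_i|Df_i\,e_j|^2=|\gamma'|^2\le|\de_jf|^2$. Since $|\cG(f,T)'|\le|\gamma'|$
for every $T$, equality holds, and (ii) follows. The same bound gives the
converse, by the characterization of scalar Sobolev functions along lines.
\end{proof}

The chain rule and changes of variables can therefore be applied sheet by sheet.
In particular the energy is additive under sums of multivalued functions, and it
is conformally invariant when $m=2$. We record three consequences for a
minimizer $f$.
\begin{itemize}
\item[(A)] If $f$ is a sum of Sobolev functions, each summand is a minimizer. A
single-valued minimizer is harmonic, hence analytic.
\item[(B)] Let $\bar f=Q^{-1}\sum_if_i$ be the \emph{mean} of $f$, and
$f^\circ=\sum_i\dd{f_i-\bar f}$. Then $|Df|^2=Q|D\bar f|^2+|Df^\circ|^2$, and the
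two parts can be varied independently. Hence $\bar f$ is harmonic, and $f^\circ$
is a minimizer with mean zero and the same singular set as $f$.
\item[(C)] Suppose that $f$ is continuous and $f(x_0)=\sum_j\kappa_j\dd{P_j}$
with distinct $P_j$. Near $x_0$, the values close to $P_j$ form a
$\kappa_j$-valued Sobolev function $f^j$, which is a minimizer by (A). The $f^j$
have disjoint supports, so $f$ is regular wherever all of them are.
\end{itemize}

\subsection{Interpolation}

\begin{lemma}\label{l:int}
There is a map $\Gamma:\Iq\times\Iq\times[0,1]\to\Iq$ with $\Gamma(S,T,0)=S$,
$\Gamma(S,T,1)=T$ and
\[
\cG\big(\Gamma(S,T,t),\Gamma(S',T',t')\big)\le
C\big(\cG(S,S')+\cG(T,T')+|t-t'|\,\cG(S,T)\big).
\]
\end{lemma}

\begin{corol}[Comparison]\label{c:comp}
Let $f,g\in W^{1,2}(B_R,\Iq)$, with $f$ a minimizer. For $0<\rho<R$ and every
integer $N\ge1$,
\[
\D(f,B_\rho)\le\D(g,B_R)+\frac CN\big(\D(f,B_R)+\D(g,B_R)\big)
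+\frac{CN^2}{(R-\rho)^2}\int_{B_R\setminus B_\rho}\cG(f,g)^2 .
\]
\end{corol}

\begin{proof}[Proof of Lemma \ref{l:int}]
We merge nearby points of $S+T$ until $S$ and $T$ coincide. For
$X=(x_1,\dots,x_{2Q})\in(\R^n)^{2Q}$, let $d_{ij}$ be the least $d$ such that
$x_i$ can be joined to $x_j$ by a chain of points of $X$ with steps of length at
most $d$. Then $d_{ij}$ is $2$-Lipschitz in $X$, and
\[
d_{ij}\le|x_i-x_j|\le2Q\,d_{ij},\qquad d_{ij}\le\max\{d_{ik},d_{kj}\}.
\]
For $s>0$ set
\[
w_{ij}=\big(2-\max\{d_{ij}/s,1\}\big)^+,\qquad
c_i(X,s)=x_i+\frac{\sum_jw_{ij}(x_j-x_i)}{\sum_jw_{ij}} .
\]
We have $w_{ii}=1$, the gradient of $w_{ij}$ in $(X,s)$ is at most $C/s$, and
$w_{ij}=0$ unless $|x_j-x_i|\le4Qs$. Hence $c_i$ is $C$-Lipschitz and extends to
$s=0$ by $c_i(X,0)=x_i$. If $|x_i-x_k|\le s$, then
$\max\{d_{ij},s\}=\max\{d_{kj},s\}$ for all $j$, and therefore $c_i=c_k$.

Now let $X$ list the points of $S$ and then those of $T$, and put
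$S^s=\sum_{i\le Q}\dd{c_i}$ and $T^s=\sum_{i>Q}\dd{c_i}$. These do not depend on
the labelling, and they are $C$-Lipschitz in $(S,T,s)$. They coincide for
$s=\cG(S,T)$. It remains to set $\Gamma(S,T,t)=S^{2t\,\cG(S,T)}$ for $t\le1/2$
and $\Gamma(S,T,t)=T^{2(1-t)\cG(S,T)}$ for $t\ge1/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:comp}]
Cut $B_R\setminus B_\rho$ into $N$ annuli of equal width. One of them, say
$B_b\setminus B_a$, carries at most the fraction $1/N$ of the total energy of $f$
and $g$. Take a cutoff $0\le\chi\le1$ that vanishes on $B_a$, equals $1$ near
$\de B_b$ and beyond, and has $|D\chi|\le2N/(R-\rho)$. Then $h=\Gamma(g,f,\chi)$
is a competitor for $f$ in $B_b$. It equals $g$ in $B_a$, and
$|Dh|\le C(|Df|+|Dg|+|D\chi|\,\cG(f,g))$. The inequality
$\D(f,B_b)\le\D(h,B_b)$ gives the claim.
\end{proof}

\subsection{Proof of Theorem \ref{t:ex}}\label{ss:ex}
We first check lower semicontinuity. Suppose that $f_k\to f$ a.e., with $|f_k|$
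and $|Df_k|$ bounded in $L^2$. Then $\cG(f_k,T)\rightharpoonup\cG(f,T)$ in
$W^{1,2}$ for every $T$. If $\varphi_j$ is a weak limit of a subsequence of
$|\de_jf_k|$, it follows that $\pm\de_j\cG(f,T)\le\varphi_j$. Hence
$f\in W^{1,2}$ and
\begin{equation}\label{e:lsc}
\D(f,\Om)\le\liminf_k\D(f_k,\Om).
\end{equation}

Now let $f_k$ be a minimizing sequence with the trace of $g$. For each $T$, the
functions $\cG(f_k,T)-\cG(g,T)$ are bounded in $W_0^{1,2}$. By Rellich's theorem,
along a subsequence $\cG(f_k,T^l)$ converges a.e.\ for every $l$. So for a.e.\
$x$ the sequence $f_k(x)$ is bounded and, by \eqref{e:sup}, has a single limit
point $f(x)$. Since $W^{1,2}_0$ is weakly closed, $f$ has the trace of $g$. By
\eqref{e:lsc} it is $\D$-minimizing.\qed

\section{Regularity in every dimension}\label{s:reg}

This section derives the variational identities and then H\"older continuity. It
continues with the blow-up analysis, which leads to Theorem \ref{t:dim}. For
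$m=1$, Lemma \ref{l:calc} already gives Theorem \ref{t:hol} with exponent $1/2$,
so we assume $m\ge2$. We write $\s$ for the unit sphere of $\R^m$.

\subsection{First variations}
For a minimizer $f\in W^{1,2}(B_R,\Iq)$ set
\[
E(r)=r^{2-m}\,\D(f,B_r),\qquad H(r)=\int_\s|f(r\theta)|^2\,d\theta .
\]
These functions are locally absolutely continuous.

\begin{propos}\label{p:var}
If $\Phi\in C^\infty(\R^n)$ has bounded Hessian and $\chi\in C_c^\infty(B_R)$,
then
\begin{equation}\label{e:out}
\int\chi\sum_{i,j}D^2\Phi(f_i)(\de_jf_i,\de_jf_i)
=-\int\sum_i\nabla\Phi(f_i)\cdot(Df_i\,\nabla\chi).
\end{equation}
For a.e.\ $r$, with the integrands evaluated at $r\theta$,
\begin{equation}\label{e:EH}
rH'=2\int_\s\sum_if_i\cdot r\de_rf_i=2E,\qquad
rE'=2\int_\s\sum_i|r\de_rf_i|^2 .
\end{equation}
\end{propos}

\begin{proof}
Differentiating the energy of $\sum_i\dd{f_i+\eps\chi\nabla\Phi(f_i)}$ at
$\eps=0$ gives \eqref{e:out}. Taking $\Phi(y)=|y|^2/2$ and radial $\chi$, we get
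the identities for $H'$. Next let $X\in C_c^\infty(B_R,\R^m)$. Changing variables
in the energy of $f(x+\eps X(x))$ and differentiating, we find
\[
\int\Big(2\sum_i\langle Df_i,Df_i\,DX\rangle-|Df|^2\operatorname{div}X\Big)=0 .
\]
The fields $X=\chi(|x|)\,x$ yield
$(m-2)\D(f,B_r)=r\int_{\de B_r}(|Df|^2-2\sum_i|\de_rf_i|^2)$ for a.e.\ $r$, which
is the identity for $E'$.
\end{proof}

\subsection{H\"older continuity}
The essential estimate is the following.

\begin{propos}\label{p:dec}
There is $\tau=\tau(m,Q)<1$ such that $E(1/4)\le\tau E(1)$ for every minimizer
$f\in W^{1,2}(B_1,\Iq)$.
\end{propos}

\begin{proof}
\emph{Step 1. A Poincar\'e inequality.} If $B$ is a ball of radius at most $1$,
there is $T\in\Iq$ with
\begin{equation}\label{e:P}
\int_B\cG(f,T)\le C\int_B|Df| .
\end{equation}
Indeed, a scalar Sobolev function $u$ differs from its average on $B$ by at most
$C\int_B|x-z|^{1-m}|Du|(z)\,dz$ at a.e.\ $x$ \cite[Lemma 7.16]{GT}. Apply this to
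each $\cG(f,T^l)$ and use \eqref{e:sup}. We get $\cG(f(x),f(y))\le U(x)+U(y)$ for
a.e.\ $x,y$, where $U(x)=C\int_B|x-z|^{1-m}|Df|(z)\,dz$. Now take $T=f(y)$ at a
point where $U$ does not exceed its average.

\emph{Step 2. Without decay the gradient is small in $L^1$.} The function $E$ is
nondecreasing. If the proposition fails, there are minimizers $f^k$, with $n$
possibly depending on $k$, such that $E_k(1)=1$ and $E_k(1/4)\to1$. By
\eqref{e:EH},
\[
\eps_k^2:=\int_{B_1\setminus B_{1/2}}\sum_i|\de_rf^k_i|^2\to0 .
\]
Let $T_k=\sum_j\dd{P_j}$ satisfy \eqref{e:P} for $f^k$ on $B_1$. For $\lambda>0$
consider
\[
\Phi(y)=\sum_j\sqrt{\lambda^2+|y-P_j|^2}.
\]
This function is convex and $|\nabla\Phi|\le Q$. Within distance $\lambda$ of any
$P_j$ we have $D^2\Phi\ge(3\lambda)^{-1}\mathrm{Id}$. So \eqref{e:out}, with a
radial cutoff $\chi\ge0$ equal to $1$ on $B_{1/2}$, gives
\[
\int_{B_{1/2}\cap\{\cG(f^k,T_k)\le\lambda\}}|Df^k|^2\le C\lambda\eps_k .
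\]
By \eqref{e:P}, the rest of $B_{1/2}$ has measure at most $C/\lambda$. The
Cauchy--Schwarz inequality on each part yields
$\int_{B_{1/2}}|Df^k|\le C(\lambda\eps_k)^{1/2}+C\lambda^{-1/2}$. Since $\lambda$
is arbitrary, $\int_{B_{1/2}}|Df^k|\to0$.

\emph{Step 3. Conclusion.} By \eqref{e:P} on $B_{1/2}$, there are $S_k$ with
$\cG(f^k,S_k)\to0$ in $L^1(B_{1/2})$. These scalar functions have gradients
bounded in $L^2$, so by Rellich's theorem they tend to $0$ in $L^2(B_{1/2})$.
Corollary \ref{c:comp} with $g\equiv S_k$ gives
$\limsup_k\D(f^k,B_{1/4})\le C/N$ for every $N$. This contradicts
$E_k(1/4)\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:hol}]
Iterating Proposition \ref{p:dec} gives $E(r)\le C(r/R)^{2\alpha}E(R)$ about
every center, for some $\alpha=\alpha(m,Q)\in(0,1]$. By Morrey's theorem
\cite[Theorem 7.19]{GT}, a scalar function with
$\int_{B_r(x)}|Du|^2\le K^2r^{m-2+2\alpha}$ on all balls has local
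$C^{0,\alpha}$ seminorm at most $C(m,\alpha)K$. We apply this to each
$\cG(f,T^l)$. By \eqref{e:sup}, a representative of $f$ satisfies
\begin{equation}\label{e:hol}
[f]_{C^{0,\alpha}(B_{1/2})}\le C\,\D(f,B_1)^{1/2}.
\end{equation}

Let now $m=2$. For a.e.\ $r$, the function $\theta\mapsto f(re^{i\theta})$ has a
$W^{1,2}$ selection on $[0,2\pi]$. Its final values are a permutation of its
initial values. Following the cycles of this permutation, we join the components
into closed curves $\gamma$ of period $2\pi d$, with $d\le Q$. Extend each curve
to $B_r$ as the $d$-valued function
$\bar\gamma+(\rho/r)^{1/Q}(\gamma(\theta)-\bar\gamma)$, where $\rho=|x|$ and
$\bar\gamma$ is the average of $\gamma$. By Wirtinger's inequality, its energy is
\[
\frac Q2\int_0^{2\pi d}\big(Q^{-2}|\gamma-\bar\gamma|^2+|\gamma'|^2\big)
\le Q\int_0^{2\pi d}|\gamma'|^2 .
\]
By \eqref{e:EH}, the radial and angular derivatives each contribute half of $E'$.
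Minimality thus gives $E\le Q\int_0^{2\pi}\sum_i|\de_\theta f_i|^2=\frac Q2rE'$.
Hence $r^{-2/Q}E$ is nondecreasing, and we may take $\alpha=1/Q$.
\end{proof}

\subsection{Frequency and blow-up}
From now on minimizers are taken to be continuous. Where $H>0$, Almgren's
\emph{frequency} is $I=E/H$. By \eqref{e:EH},
\begin{equation}\label{e:I}
r(\log H)'=2I,\qquad rI'=\frac2H\int_\s\sum_i|r\de_rf_i-If_i|^2\ge0 .
\end{equation}
If $H(R)>0$, it follows that $H(r)\ge(r/R)^{2I(R)}H(R)$ on the largest interval
$(r_0,R]$ where $H$ is positive. Hence $r_0=0$.

Call a minimizer on a connected open set \emph{nontrivial} if it is not
identically $Q\dd0$, and put $Z(f)=\{f=Q\dd0\}$. By what we have just shown,
the interior of $Z(f)$ is relatively closed. So for a nontrivial minimizer $Z(f)$
has empty interior, and $H$ is positive at every center and radius.

\begin{propos}[Tangent functions]\label{p:blow}
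Let $f$ be a nontrivial minimizer with $f(0)=Q\dd0$. Set
$\alpha=\lim_{r\to0}I(r)$ and $f_r(x)=H(r)^{-1/2}f(rx)$. Then $\alpha>0$ and
$r^{-2\alpha}H(r)$ is nondecreasing. Every sequence $r_k\to0$ has a subsequence
along which $f_{r_k}$ converges locally uniformly to a minimizer $g$ on $\R^m$,
with
\[
g(\lambda x)=\lambda^\alpha g(x)\quad(\lambda>0),\qquad \int_\s|g|^2=1 .
\]
\end{propos}

Such a $g$ is called a \emph{tangent function}. The next lemma is all we need to
know about its structure.

\begin{lemma}\label{l:cone}
Let $g$ be an $\alpha$-homogeneous minimizer on $\R^m$, invariant under
translations along a subspace $V$ of dimension $m-2$. Then $g$ is regular outside
$V$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:blow}]
By \eqref{e:I}, $r^{-2\alpha}H(r)$ is nondecreasing and
$H(rR)/H(r)\to R^{2\alpha}$ as $r\to0$, for each $R>0$. The energy of $f_r$ in
$B_R$ equals $R^{m-2}I(rR)H(rR)/H(r)$, and so it stays bounded. Since
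$f_r(0)=Q\dd0$, estimate \eqref{e:hol} provides a locally uniform limit $g$ of a
subsequence.

Let $h$ agree with $g$ outside $B_\rho$. Apply Corollary \ref{c:comp} to
$f_{r_k}$ and $h$, and let $k\to\infty$, then $N\to\infty$, then
$R\downarrow\rho$. With \eqref{e:lsc} this gives $\D(g,B_\rho)\le\D(h,B_\rho)$.
So $g$ is a minimizer. Its function $H$ is $r^{2\alpha}$, and $g(0)=Q\dd0$ forces
$\alpha>0$. Its frequency is the constant $\alpha$, so $r\de_rg_i=\alpha g_i$
a.e.\ by \eqref{e:I}. Integrating selections along rays shows that $g$ is
homogeneous.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:cone}]
In polar coordinates on $V^\perp$ we have
$g=\sum_i\dd{r^\alpha\gamma_i(\theta)}$, where $\gamma$ is any $W^{1,2}$ selection
on a short interval of angles. By (A), each $r^\alpha\gamma_i(\theta)$ is
harmonic, so each $\gamma_i$ is analytic. Suppose that
$\gamma_i(\theta_0)=\gamma_j(\theta_0)$. Exchanging $\gamma_i$ and $\gamma_j$ for
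$\theta>\theta_0$ produces another selection, which is analytic too. Hence
$\gamma_i\equiv\gamma_j$.
\end{proof}

\subsection{The size of the singular set}

\begin{propos}\label{p:Z}
If $f$ is a nontrivial minimizer with mean zero, then $\cH^s(Z(f))=0$ for every
$s>m-2$.
\end{propos}

\begin{proof}
Let $\cH^s_\infty$ be the Hausdorff content, which has the same null sets as
$\cH^s$. For any $A\subset\R^m$, at $\cH^s$-a.e.\ $z\in A$ we have
$\limsup_{r\to0}r^{-s}\cH^s_\infty(A\cap B_r(z))>0$ \cite[2.10.19(2)]{Fed}. Call
these the density points of $A$.

Suppose that $\cH^s(Z(f))>0$. Blowing up at a density point of $Z(f)$, we find
$f_{r_k}\to g$ with $\cH^s_\infty(Z(f_{r_k})\cap\overline{B_1})\ge c>0$. Every
open cover of $Z(g)\cap\overline{B_1}$ covers these sets for large $k$. Hence
$\cH^s(Z(g))>0$.

Among all nontrivial homogeneous minimizers $g$ on $\R^m$ with mean zero and
$\cH^s(Z(g))>0$, choose one that is invariant along a subspace $V$ of the largest
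dimension. No point of $Z(g)$ is regular. Otherwise all sheets would coincide
near it, hence vanish, and $Z(g)$ would have interior points. If $\dim V\ge m-2$,
Lemma \ref{l:cone} therefore confines $Z(g)$ to a subspace of dimension $m-2$,
which is impossible.

So $\dim V<m-2$, and $Z(g)$ has a density point $z\notin V$. Blowing up at $z$ as
before gives a function $h$ of the same class, again invariant along $V$. If
$\alpha$ is the degree of $g$, the rescalings $g_r$ of $g$ at $z$ satisfy
\[
g_r\big(tz+(1+rt)x\big)=(1+rt)^\alpha g_r(x)\qquad(1+rt>0).
\]
In the limit, $h(tz+x)=h(x)$ for all $t$. This contradicts the choice of $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dim}]
The regular set is open by definition. We prove the dimension bound for all
minimizers by induction on $Q$, the case $Q=1$ being (A). By (B) we may work in a
ball where $f$ has mean zero and is nontrivial. Proposition \ref{p:Z} controls
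$Z(f)$. At any other point $f$ has at least two distinct values, so (C) and the
inductive hypothesis control $\Sigma_f$ near that point. Countably many such
neighborhoods cover the complement of $Z(f)$. Countability for $m=2$ follows from
Theorem \ref{t:iso}, proved next.
\end{proof}

\section{Isolated singularities in two dimensions}\label{s:iso}

The key point is that closeness to a tangent function at one small scale persists
at all smaller scales. We state this first, deduce Theorem \ref{t:iso} from it,
and then prove it. The statement holds in every dimension $m\ge2$.

\begin{propos}[Persistence]\label{p:pers}
In the setting of Proposition \ref{p:blow}, suppose that $f_{r_k}\to g$ and that
$g$ is regular on $\R^m\setminus\{0\}$. Then, for every $\delta>0$ and all large
$k$,
\begin{equation}\label{e:close}
\cG(f_{r_k}(x),g(x))\le\delta|x|^\alpha\qquad\text{whenever }|x|\le1 .
\end{equation}
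\end{propos}

By regularity and homogeneity, the number of distinct values of $g$ is constant
on $\R^m\setminus\{0\}$, and we can take $\delta$ so small that
\begin{equation}\label{e:sep}
\text{distinct values of $g(x)$ are more than $4\delta|x|^\alpha$ apart.}
\end{equation}
At a point $x\ne0$ where the inequality in \eqref{e:close} holds, a value of
$g(x)$ of multiplicity $\kappa$ then has exactly $\kappa$ values of $f_{r_k}(x)$
within distance $\delta|x|^\alpha$. We call them its \emph{cluster}.

\subsection{Proof of Theorem \ref{t:iso}}
We show by induction on $Q$ that a planar minimizer is regular in a punctured
neighborhood of each point, say of $0$. The case $Q=1$ is (A). By (B), (C) and
the inductive hypothesis, we may assume that $f$ is a nontrivial minimizer on a
disk, with mean zero and $f(0)=Q\dd0$.

Let $g$ be a tangent function. By Lemma \ref{l:cone} it is regular on
$\C\setminus\{0\}$, so its graph is a finite covering of $\C\setminus\{0\}$. Each
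component of this covering is equivalent to $z\mapsto z^d$ for some $d\ge1$. Thus
\[
g(x)=\sum_j\ \sum_{z^{d_j}=x}\kappa_j\dd{w_j(z)}\qquad(x\ne0),
\]
where the $w_j$ are continuous and the listed values are distinct. Since $g$ is
nontrivial and has mean zero, there are at least two distinct values. Hence every
$\kappa_j<Q$.

Fix $\delta$ as in \eqref{e:sep} and replace $f$ by a rescaling that satisfies
\eqref{e:close}. For $0<|z|<1$, let $F_j(z)\in\mathcal A_{\kappa_j}$ be the
cluster of values of $f(z^{d_j})$ around $w_j(z)$. Then
\begin{equation}\label{e:unroll}
f(x)=\sum_j\ \sum_{z^{d_j}=x}F_j(z)\qquad(0<|x|<1),
\end{equation}
and the summands have disjoint supports.

By conformal invariance, $F$ and $x\mapsto\sum_{z^d=x}F(z)$ have the same energy
on the punctured unit disk. The puncture plays no role in the criterion of Lemma
\ref{l:calc}, because almost every line misses it. So $F_j\in W^{1,2}(B_1)$, and
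a better competitor for $F_j$ would give through \eqref{e:unroll} a better
competitor for $f$. Each $F_j$ is therefore a minimizer on the whole disk, with
fewer than $Q$ values. By induction it is regular in a punctured neighborhood of
$0$. By \eqref{e:unroll}, so is $f$.\qed

\subsection{Proof of Proposition \ref{p:pers}}
We may assume \eqref{e:sep}. Write $f^k=f_{r_k}$ and suppose that \eqref{e:close}
fails along a subsequence. Let $s_k$ be the largest $s\in(0,1]$ with
$\max_{|x|=s}\cG(f^k,g)\ge\delta s^\alpha$. Since $f^k\to g$ uniformly on
$\overline{B_1}$, we have $s_k\to0$. So for large $k$,
\begin{equation}\label{e:first}
\cG(f^k,g)<\delta|x|^\alpha\quad\text{for }s_k<|x|\le1,\qquad
\max_{|x|=s_k}\cG(f^k,g)=\delta s_k^\alpha .
\end{equation}
For $S,T\in\Iq$ put
\[
\langle S,T\rangle=\max_\sigma\sum_iS_i\cdot T_{\sigma(i)}
=\tfrac12\big(|S|^2+|T|^2-\cG(S,T)^2\big).
\]
This pairing is continuous, and positively homogeneous in each argument. Define
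\[
q_k(r)=r^{-2\alpha}\int_\s\langle f^k(r\theta),g(r\theta)\rangle\,d\theta .
\]

\emph{Step 1. Green's identity.} Near a point of the annulus $s_k<|x|<1$, write
$g=\sum_j\kappa_j\dd{g_j}$ with distinct harmonic $g_j$. Let $u_j$ be the sum of
the values of $f^k$ in the cluster around $g_j$. It is harmonic by (A) and (B).
An optimal matching pairs each cluster with its $g_j$, so
$\langle f^k,g\rangle=\sum_ju_j\cdot g_j$. The vector field with components
\[
Y_l=\sum_j\big(g_j\cdot\de_lu_j-u_j\cdot\de_lg_j\big)
\]
does not depend on the labelling. It is thus defined on the whole annulus, and it
is divergence free. Since $r\de_rg_j=\alpha g_j$, its flux through $\de B_r$ is
$r^{m-1+2\alpha}q_k'(r)$. The flux does not depend on $r$, so
\begin{equation}\label{e:q}
q_k(r)=a_k+b_kr^{-\beta}\quad\text{on }[s_k,1],\qquad\beta=m-2+2\alpha>0,
\end{equation}
for some constants $a_k,b_k$.

\emph{Step 2. Blow-up at the scale $s_k$.} Let
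$F^k(x)=s_k^{-\alpha}f^k(s_kx)$. Then $F^k=c_kf_{r_ks_k}$, where
\[
c_k^2=s_k^{-2\alpha}H(r_ks_k)/H(r_k)\le1
\]
because $r^{-2\alpha}H(r)$ is nondecreasing. By Proposition \ref{p:blow} and
\eqref{e:first}, a subsequence of $F^k$ converges locally uniformly to an
$\alpha$-homogeneous function $F$ with
\begin{equation}\label{e:F}
\int_\s|F|^2\le1,\qquad\max_\s\cG(F,g)=\delta .
\end{equation}
For each fixed $R\ge1$, the homogeneity of $F$ and $g$ gives
\[
q_k(Rs_k)=\int_\s\big\langle R^{-\alpha}F^k(R\theta),g(\theta)\big\rangle\,d\theta
\longrightarrow\int_\s\langle F,g\rangle .
\]
Comparing $R=1$ and $R=2$ in \eqref{e:q}, we find $b_ks_k^{-\beta}\to0$, and
hence $q_k(s_k)-q_k(1)\to0$. But $q_k(1)\to\int_\s|g|^2=1$. So
$\int_\s\langle F,g\rangle=1$, and
\[
\int_\s\cG(F,g)^2=\int_\s|F|^2+\int_\s|g|^2-2\int_\s\langle F,g\rangle\le0 .
\]
Thus $F=g$ on $\s$, which contradicts \eqref{e:F}.\qed

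\begin{remark}
The proposition also shows that $g$ is the only tangent function at $0$. Indeed,
\eqref{e:close} for one small $\delta$ and one $k$ implies that the monotone limit
$c=\lim_{r\to0}r^{-\alpha}H(r)^{1/2}$ is positive. Letting $\delta\to0$ then gives
$\cG(f(x),cg(x))=o(|x|^\alpha)$. For $m=2$ this recovers \cite[Theorem 5.3]{DS}.
\end{remark}

\end{document}
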